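\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[a4paper,includeheadfoot,margin=2.54cm]{geometry}

\newcommand{\heading}[1]{\medskip\par\noindent{\bf #1}}
\def\cNP{\hbox{\rm \sffamily NP}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\title{On the hardness of recognizing $H$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bir\'{o}, Hujter, and Tuza (1992) asked whether, for every fixed graph $H$, there is an efficient
test for being an $H$-graph, that is, for having an intersection representation by connected parts
of a subdivision of $H$. Chaplick, T\"{o}pfer, Voborn\'{i}k, and Zeman showed that the problem is
\cNP-complete whenever $H$ has a diamond minor.

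We give a short proof of their theorem by a direct reduction from graph coloring. It needs neither
the hardness of interval dimension nor a gadget that fixes the shape of the representation, and it
treats all graphs $H$ at once. It also shows that the problem stays hard on split graphs. A small
variation covers every connected graph $H$ with two cycles.
\end{abstract}

\section{Introduction}

Many graph classes are defined by assigning sets to vertices so that two vertices are adjacent
exactly when their sets meet. Subpaths of a path give the \emph{interval graphs}, subpaths of a
cycle give the \emph{circular-arc graphs}, and subtrees of a tree give the \emph{chordal
graphs}~\cite{Gav74}. Among the simplest chordal graphs are the \emph{split graphs}, whose vertex
set is the union of a clique and an independent set.

\subsection{\texorpdfstring{$H$}{H}-graphs}

Bir\'{o}, Hujter, and Tuza~\cite{BHT92} placed these classes in a common framework. An
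\emph{$H$-representation} of a graph $G$ consists of a subdivision $H'$ of $H$ and nonempty sets
$R_v \subseteq V(H')$, one for each $v \in V(G)$, such that every $R_v$ induces a connected
subgraph, and distinct vertices $u,v$ are adjacent if and only if $R_u \cap R_v \neq \emptyset$. A
graph with such a representation is an \emph{$H$-graph}. They asked whether $H$-graphs can be
recognized in polynomial time for every fixed $H$.

Chaplick, T\"{o}pfer, Voborn\'{i}k, and Zeman~\cite[Theorem~1]{CTVZ21} proved that recognition is
\cNP-complete as soon as the \emph{diamond}, $K_4$ minus an edge, is a minor of $H$. Their proof has
three ingredients. The first is the theorem of Yannakakis~\cite{Yan82}, itself obtained from
$3$-coloring, that it is \cNP-hard to decide whether a bipartite poset has interval dimension at
most three. The second is a rigidity lemma, which describes all $H$-representations of the
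$3$-subdivision of $H$. The third is a reduction that attaches the poset to this rigid graph; it is
given for the diamond and then adapted to general $H$.

A\u{g}ao\u{g}lu \c{C}a\u{g}{\i}r{\i}c{\i} et al.~\cite{ACD23} later extended the hardness to all
connected graphs $H$ with two distinct cycles. Their basic case is the butterfly, two triangles
sharing a vertex. For it, they use a subdivided star as a gadget and reduce from the recognition of
bipartite $2$-track graphs, which is hard by a theorem of Gon\c{c}alves and Ochem~\cite{GO09}.

\subsection{Our results}

We reprove both theorems, with the input restricted to split graphs.

\begin{itemize}
\item
\emph{Diamond minors.}
Section~\ref{sec:diamond} proves the theorem of Chaplick et al.\ (Theorem~\ref{thm:diamond}). The
only hardness result it uses is that of $k$-coloring for fixed $k \geq 3$. We make no attempt to
control where in $H$ a representation sits. Instead, we let the number of colors depend on $H$, so
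that \emph{every} representation yields a coloring. The pigeonhole principle then takes the place of
the rigidity lemma, and no passage from the diamond to larger graphs is needed.

\item
\emph{Two cycles.}
Section~\ref{sec:two} derives the extension of~\cite{ACD23} from the same construction
(Theorem~\ref{thm:two}). Theorem~\ref{thm:diamond} does not depend on that section.
\end{itemize}

\heading{Related constructions.}
Our split graph is built from the complement of a vertex--edge incidence relation. Complemented
incidences were used for the clique and isomorphism problems in~\cite[Section~6]{CTVZ21}, following
Francis, Gon\c{c}alves, and Ochem~\cite{FGO15}. Related encodings, for graphs $H$ with two cycles,
appear in~\cite{ACD23,AZ22,GKM25}. The classes of edges that serve as our colors are standard: they
are the series classes of the cycle matroid of $H$.

\section{Preliminaries}
\label{sec:prelim}

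Graphs are finite and simple, and $H$ may be disconnected. (A multigraph $H$ can first be
subdivided, which does not change the class of $H$-graphs.) As in~\cite{CTVZ21}, we speak of
\emph{nodes} of $H$ and $H'$, and of \emph{vertices} of all other graphs.

Fix an $H$-representation. For $e \in E(H)$, let $P_e$ be the possibly empty path of $H'$ formed by
the nodes that subdivide $e$; it does not include the ends of $e$. A vertex $v$ \emph{lies on} $e$
if $R_v \subseteq V(P_e)$. If $R_v$ contains no node of $H$, then $v$ lies on some edge. Pairwise
non-adjacent vertices lying on $e$ occupy disjoint subpaths of $P_e$, so they are linearly ordered
along $e$. The cycles of $H'$ are the subdivided cycles of $H$. Such a cycle contains all of $P_e$
if it uses $e$, and no node of $P_e$ otherwise.

\heading{Membership in \cNP.}
We recall the argument of~\cite{CTVZ21}. Take a representation of an $n$-vertex graph with $H'$ as
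small as possible. Each $R_v$ meets $P_e$ in at most two maximal subpaths, which gives at most $4n$
ends in total. If a node $x$ of $P_e$ were not among these ends, then every set containing $x$ would
contain both neighbors of $x$, and we could suppress $x$. Hence $|V(H')| \leq |V(H)| + 4n|E(H)|$,
and the representation is a certificate that can be checked in polynomial time.

\section{A diamond minor makes recognition hard}
\label{sec:diamond}

The idea is visible on three internally disjoint paths joining two nodes. Deleting two non-adjacent
inner nodes leaves this graph connected exactly when they belong to different paths. So a connected
set that has to avoid two such nodes, and nothing else, forces them onto different paths. This is
the constraint that an edge imposes on a $3$-coloring.

For a general graph $H$, define the \emph{type} of an edge $e$ as
$$\tau(e) = \{C : C \text{ is a cycle of } H \text{ containing } e\}.$$
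Let $k(H)$ be the largest number of distinct nonempty types that occur in one component of $H$.
These types will be the colors.

For a graph $Y$, let $S(Y)$ be the split graph with independent set $V(Y)$ and clique $E(Y)$, in
which $ab \in E(Y)$ is adjacent to every vertex of $Y$ \emph{except} $a$ and $b$. If $Y$ has two
disjoint edges, then $S(Y)$ is connected. The first lemma turns a coloring into a representation,
and the second will let us go back.

\begin{lemma}\label{lem:build}
If $Y$ is $k(H)$-colorable, then $S(Y)$ is an $H$-graph.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_{k(H)}$ be edges of distinct nonempty types in a component $K$ of $H$. For
$i \neq j$, the graph $K - e_i - e_j$ is connected. Indeed, by symmetry we may assume that some
cycle contains $e_i$ but not $e_j$. We can then delete first $e_j$, which is on a cycle, and next
$e_i$, which is still on a cycle.

Subdivide each $e_i$, using the vertices of $Y$ of color $i$ as the new nodes, and call the
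resulting component $K'$. Put
$$R_a = \{a\} \quad\text{for } a \in V(Y), \qquad
R_{ab} = V(K') \setminus \{a,b\} \quad\text{for } ab \in E(Y).$$
If $a$ and $b$ have colors $i \neq j$, then $R_{ab}$ induces a subdivision of $K - e_i - e_j$ with
at most four pendant paths attached, so it is connected. The sets $R_a$ are pairwise disjoint, all
sets $R_{ab}$ contain $V(K)$, and $R_{ab}$ misses $R_c$ exactly when $c \in \{a,b\}$.
\end{proof}

\begin{lemma}\label{lem:detour}
In an $H$-representation of $S(Y)$, let three vertices $a',a,a''$ of $Y$ lie on an edge $e$, in this
order. Let $ab \in E(Y)$, where $b$ lies on an edge $f$. If $f = e$, assume that $b$ comes before
$a'$ or after $a''$. Then some cycle of $H$ contains $e$ but not $f$. In particular, $f \neq e$.
\end{lemma}

\begin{proof}
Since $a',a'' \notin \{a,b\}$, the connected set $R_{ab}$ contains a path $W$ from a node
$p \in R_{a'}$ to a node $q \in R_{a''}$. This path misses both $R_a$ and $R_b$. The subpath $Q$ of
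$P_e$ from $p$ to $q$ contains $R_a$ and misses $R_b$. Thus $Q$ and $W$ are different paths with the
same ends, and $Q \cup W$ contains a cycle. The cycle is not contained in $W$, so it meets $P_e$ and
therefore uses $e$. It misses $R_b$, so it does not use $f$.
\end{proof}

\begin{theorem}\label{thm:diamond}
Let $H$ be a fixed graph with a diamond minor or, more generally, with $k(H) \geq 3$. Then
recognizing $H$-graphs is \cNP-complete, even when the input is a split graph.
\end{theorem}

\begin{proof}
The diamond has maximum degree three, so a graph with a diamond minor contains a subdivided diamond,
and hence three internally disjoint paths with the same ends. Pick one edge from each path. Any two
of these edges are on a cycle that avoids the third, so their types are nonempty and distinct.
Therefore $k := k(H) \geq 3$.

Membership in \cNP\ was shown in Section~\ref{sec:prelim}. We reduce from $k$-coloring, which is
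\cNP-complete for every fixed $k \geq 3$~\cite{GJ79}. Let $X$ be an instance; we may assume that it
is nonempty and has no isolated vertices. Put
$$N = |V(H)| + 2|E(H)| + 1.$$
Obtain $Y$ from $X$ by replacing each vertex with $N$ copies, where a copy of $u$ is adjacent to a
copy of $v$ exactly when $uv \in E(X)$. The graph $S(Y)$ is connected and can be built in polynomial
time.

\begin{claim}
The graph $X$ is $k$-colorable if and only if $S(Y)$ is an $H$-graph.
\end{claim}

If $X$ is $k$-colorable, then so is $Y$, and Lemma~\ref{lem:build} applies.

Conversely, take an $H$-representation of $S(Y)$. The $N$ copies of a vertex $v$ of $X$ are
represented by disjoint sets, and at most $|V(H)|$ of these sets contain a node of $H$. So more than
$2|E(H)|$ copies lie on edges, and three of them lie on the same edge $e_v$. Select these three
copies, and give $v$ the color $\tau(e_v)$.

Let $uv \in E(X)$. Suppose that $e_u = e_v$. By symmetry, we may assume that the first of the six
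selected copies along this edge is a copy $b$ of $v$. Lemma~\ref{lem:detour}, applied to the
selected copies of $u$ and to $b$, gives a contradiction. Hence $e_u \neq e_v$. Now the lemma applies
to the selected copies of $u$ and any selected copy of $v$, and it gives a cycle in
$\tau(e_u) \setminus \tau(e_v)$.

Thus adjacent vertices get different colors. As every vertex $u$ has a neighbor, every color is a
nonempty type. Since $S(Y)$ is connected, all the edges $e_u$ belong to one component of $H$, so at
most $k$ colors occur. This proves the claim and the theorem.
\end{proof}

\section{Two cycles are enough}
\label{sec:two}

When $k(H) = 2$, proper colorings no longer give a hard problem, so we relax them. Call a coloring
\emph{linear} if each color class induces a disjoint union of paths. The hardness of linear
$2$-coloring is a special case of a theorem of Farrugia~\cite{Far04}. We need it with a degree
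condition and include a proof. The way in which colors are forced below is also used by Erhardt and
Wolff~\cite{EW25}.

\begin{lemma}\label{lem:linear}
It is \cNP-hard to decide whether a graph of minimum degree at least three has a linear
$2$-coloring.
\end{lemma}

\begin{proof}
Given a family of triples from a set $U$, it is \cNP-hard to decide whether $U$ has a $2$-coloring
with no monochromatic triple~\cite{Lov73}. Start with $U$ as an independent set. At each $x \in U$,
attach two copies of $K_4$ that contain $x$ and otherwise consist of new vertices. For each triple,
add a new triangle and join it to the triple by a perfect matching. All degrees are at least three.

A linear $2$-coloring has no monochromatic triangle, so it splits each $K_4$ evenly. Each $x \in U$
then has two neighbors of its own color in its copies of $K_4$, and all its other neighbors must
have the opposite color. A monochromatic triple would therefore force a monochromatic triangle.

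Conversely, take a $2$-coloring of $U$ with no monochromatic triple. Split each $K_4$ evenly, and
give each remaining vertex the color opposite to that of its neighbor in $U$. Every monochromatic
component is a path with at most three vertices.
\end{proof}

\begin{theorem}\label{thm:two}
Let $H$ be a fixed graph with two distinct cycles in one component. Then recognizing $H$-graphs is
\cNP-complete, even when the input is a split graph.
\end{theorem}

\begin{proof}
An edge of the first cycle that is not on the second, and any edge of the second cycle, have
distinct nonempty types. So $k(H) \geq 2$, and by Theorem~\ref{thm:diamond} we may assume that
$k(H) = 2$. Let $X$ have minimum degree at least three, and let $Y$ be the disjoint union of
$N = |V(H)| + 2|E(H)| + 1$ copies of $X$. By Lemma~\ref{lem:linear}, it suffices to prove the
following.

\begin{claim}
The graph $X$ has a linear $2$-coloring if and only if $S(Y)$ is an $H$-graph.
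\end{claim}

A linear $2$-coloring of $X$ gives one of $Y$. Repeat the construction of Lemma~\ref{lem:build},
ordering the vertices of color $i$ along $e_i$ so that adjacent ones are consecutive. The only new
case is an edge $ab$ with both ends of color $i$. Here $R_{ab}$ induces a subdivision of $K - e_i$
with at most two pendant paths attached, so it is connected.

Conversely, take an $H$-representation of $S(Y)$. Call $a \in V(Y)$ \emph{inner} if it lies on an
edge $e_a$ and is neither the first nor the last vertex of $Y$ lying on $e_a$. At most
$|V(H)| + 2|E(H)|$ vertices of $Y$ are not inner, so some copy of $X$ has only inner vertices. Give
each vertex $a$ of this copy the color $\tau(e_a)$.

Let $a'$ and $a''$ be the vertices of $Y$ immediately before and after $a$ on $e_a$. For every
neighbor $b \notin \{a',a''\}$ of $a$ in $Y$, Lemma~\ref{lem:detour} gives a cycle in
$\tau(e_a) \setminus \tau(e_b)$. Such a neighbor exists by the degree condition, so $\tau(e_a)$ is
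nonempty. Since $S(Y)$ is connected, at most two colors occur. Moreover, the ends of every
monochromatic edge are consecutive along an edge of $H$, so the coloring is linear.
\end{proof}

Our reductions say nothing about connected graphs $H$ with at most one cycle. Recognition is
polynomial when $H$ is a fixed tree~\cite{CTVZ21}, a cycle~\cite{Tuc80}, or a cycle with one pendant
edge~\cite{ACD23}. The other cases were left open in~\cite{ACD23}.

\begin{problem}[\cite{ACD23}]
Can $H$-graphs be recognized in polynomial time for every fixed connected graph $H$ with exactly one
cycle?
\end{problem}

\end{document}
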